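\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Arg}{Arg}
\def\xR{\mathbf{R}}
\def\xZ{\mathbf{Z}}
\def\eps{\varepsilon}
\def\tO{\widetilde{\Omega}}
\def\sx{\mathsf{x}}
\def\sy{\mathsf{y}}
\def\sR{\mathsf{R}}
\def\sT{\mathsf{T}}
\def\av#1{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
This paper deals with the recovery of a two-dimensional gravity water wave
from the pressure it exerts on a flat bed. We show that a smooth localized
irrotational wave, unsteady and of any amplitude, is determined by the bed
pressure on an arbitrarily small open set of space-time. For periodic waves
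obeying an explicit steepness bound, independent of the depth and of the period,
it is enough to know the mean current, the pressure and its time derivative at
one instant.
\end{abstract}

\title[Water waves and the bed pressure]{Determination of unsteady water waves by the pressure at the bed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Sea waves are often measured indirectly: gauges are laid on the bed, and the free
surface is inferred from the pressure they record. The inference is usually made
with the hydrostatic law or with the transfer function of the linearized theory
(see \cite{BD,ES}). Both lose accuracy for high waves, which has led to the following
question for the full Euler equations: does the pressure on the bed determine
the wave?

The answer is well understood for waves of permanent form travelling at constant speed.
Oliveras, Vasan, Deconinck and Henderson \cite{OVDH,DOV} derived an exact nonlocal
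relation between the pressure and the profile, and solved it by the implicit function
theorem. Constantin \cite{Co} found an explicit formula for solitary waves, and
Clamond and Constantin \cite{CC,Cl} treated periodic waves by means of a holomorphic
extension of the bed pressure. The theory now covers extreme waves (Clamond-Henry
\cite{CH}), rotational waves (Henry \cite{He}, Hur-Livesay \cite{HL},
Clamond-Labarbe-Henry \cite{CLH}), overhanging waves (Labarbe-Clamond \cite{LC}) and
stratified waves (Chen-Walsh \cite{CW}). Error bounds for Constantin's formula were
recently given by Sinambela \cite{Si}.

All these works assume that the motion is steady in a moving frame. Bernoulli's law then
converts the bed pressure into the bed velocity, and one is left with a Cauchy problem
for an elliptic equation. As Bonneton and Lannes stress in \cite{BL}, this excludes
actual sea waves. For unsteady waves they obtained approximate reconstruction formulas by an
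expansion in the steepness; see also Oliveras \cite{Ol}. Uniqueness theorems for
unsteady waves exist for a different problem, the detection of the bottom
\cite{FLLO,LR}, but there the surface potential is part of the data. To our knowledge,
it was not known whether the bed pressure determines an unsteady solution of the Euler
equations, even one of small amplitude. The difficulty is that the bed pressure $p$
constrains the bed velocity $u$ only through the equation
$u_t+uu_x=-p_x$, whose initial value is an unknown function.

Here is the precise setting. Fix $g,h>0$ and a compact time interval $I$ of positive
length. At time $t$ the fluid fills
$$
\Omega(t)=\{(x,y)\in\xR^2:0<y<h+\eta(t,x)\}.
$$
With $D_t=\partial_t+u\partial_x+v\partial_y$, its velocity $(u,v)$ and its pressure $P$ satisfy
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&D_tu=-P_x,\quad D_tv=-P_y-g,\quad u_x+v_y=0,\quad u_y=v_x &&\text{in }\Omega(t),\\
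&v=0 &&\text{on }y=0,\\
&P=0,\quad \eta_t+u\eta_x=v &&\text{on }y=h+\eta.
\end{aligned}
\right.
\end{equation}
The bed pressure is $p(t,x)=P(t,x,0)$. We write $C_b^\infty$ for the functions which are
smooth up to the boundary and bounded with all their derivatives in space and time.

\begin{defi}
A \emph{smooth wave} is a solution of \eqref{euler} on $I$ with $\eta,u,v,P\in C_b^\infty$ and
$\inf(h+\eta)>0$. It is \emph{localized} if $\eta,u,v$ and all their derivatives are
square integrable in space, uniformly in $t\in I$.
\end{defi}

Localized waves are the solutions which the Cauchy theory \cite{La1,La2} provides for data lying in
all Sobolev spaces. Smooth solitary waves are examples.

\subsection{Localized waves of arbitrary amplitude.}
Our main result answers the question for this class.

\begin{theo}\label{T1}
Let $\mathcal J\subset\xR$ be a non-empty open interval. If two localized smooth waves
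have the same bed pressure on $I\times\mathcal J$, then they have the same surface
and the same velocity field for every $t\in I$.
\end{theo}

\begin{rema}\label{R1}
\begin{itemize}
\item[\rm(i)] There is no smallness or analyticity assumption, and $I$ and $\mathcal J$
may be as short as one wishes. By uniqueness for the Cauchy problem, the wave is then
determined during its whole lifespan.
\item[\rm(ii)] The statement is false for flows defined only in a half-channel $x>X$.
Let $f=u-iv$ solve $f_t+ff_z=0$ with $f=e^{-\pi z/h}$ at $t=0$, where $z=x+iy$. For large $x$ this
function is real on $y=0$ and on $y=h$. With $\eta=0$ and $P=g(h-y)-v^2$ it solves
\eqref{euler}, and its bed pressure is that of still water. Free surface flows governed by this
equation go back to Karabut and Zhuravleva \cite{KZ}.
\end{itemize}
\end{rema}

\subsection{Periodic waves.}
In the periodic case one more number must be known. Indeed a uniform current under a
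flat surface does not affect the pressure. Moreover, if a wave travels at speed $c$, the
velocity fields $(u,v)$ and $(2c-u,-v)$ have the same surface and the same pressure.

\begin{theo}\label{T2}
Consider two smooth waves, $L$-periodic in $x$, a time $t_0\in I$ and a non-empty
open interval $\mathcal J$. Assume that, for some length $L_0>0$, both waves satisfy at time $t_0$
\begin{equation}\label{steep}
\max\Big(\frac{|v|}{\sqrt{gL_0}},\ \frac{|\nabla v|}{\sqrt{g/L_0}},\
\frac{|D_t(u,v)|}{g},\ \frac{|D_t^2v|}{g\sqrt{g/L_0}}\Big)\le\frac17,
\qquad \eta_{xx}\le\frac1{L_0}.
\end{equation}
If $p(t_0,\cdot)$ and $p_t(t_0,\cdot)$ agree on $\mathcal J$ for the two waves, and if
$\int_0^Lu(t_0,x,0)\,dx$ is the same for both, then the waves coincide at time $t_0$.
\end{theo}

\begin{rema}
\begin{itemize}
\item[\rm(i)] Condition \eqref{steep} involves neither $h$ nor $L$ nor the size of $\eta$.
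It allows long waves whose amplitude is comparable to the depth.
\item[\rm(ii)] We do not treat periodic waves of arbitrary steepness, nor three-dimensional flows.
\end{itemize}
\end{rema}

\subsection{Organization of the paper.}
In Section~\ref{S2} we show that the difference $\varphi$ of the two complex velocities
satisfies an exact linear boundary condition, without time derivatives, on the lower of
the two surfaces. This condition forces the argument of $\varphi$ to turn in one
direction only. In Section~\ref{S3} we deduce a bound on the number of zeros of $\varphi$,
and Theorem~\ref{T2}. The rest of the paper proves Theorem~\ref{T1} by contradiction,
working near $x=+\infty$. Section~\ref{S4} shows that both waves decay exponentially.
Section~\ref{S5} shows that, up to errors smaller than every exponential, either both
surfaces are horizontal, as in Remark~\ref{R1}, or the two velocity fields are opposite.
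In Section~\ref{S6} weighted estimates remove these errors, and the two remaining
situations are excluded. Some elementary lemmas are collected in Appendix~\ref{SA}.

\section{The difference of two waves}\label{S2}

\subsection{A harmonic extension of the bed pressure.}
A prime on a holomorphic function denotes the derivative in $z=x+iy$. For a smooth wave set
$$
H=P+v^2+g(y-h),\qquad \chi=H_x-iH_y.
$$
For steady waves $H$ is, up to a constant, the real part of the complex pressure of
Clamond and Constantin \cite{CC}.

\begin{lemm}\label{LH}
The function $H$ is harmonic, and $H=p-gh$, $H_y=0$ on the bed. We have $P>0$ in $\Omega(t)$, and
\begin{align}
&\nabla H=-D_t(u,v)+2v\nabla v,\label{gradH}\\
&(u-iv)_t+(u-iv)(u-iv)'=-\chi,\label{burgers}\\
&D_tP=H_t+uH_x+(3H_y-g)v-4v^2v_y.\label{DtP}
\end{align}
\end{lemm}
\begin{proof}
Identity \eqref{gradH} is the Euler equation. On holomorphic functions
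$D_t=\partial_t+(u+iv)\partial_z$, and $2v(v_x-iv_y)=2iv(u-iv)'$. This gives
\eqref{burgers}, so that $\chi$ is holomorphic and $H$ is harmonic. To get \eqref{DtP}, apply
$D_t$ to $P=H-v^2-g(y-h)$ and use $D_tv=-H_y+2vv_y$. Finally $P$ is bounded and
superharmonic, vanishes on the surface, and $P_y=-g$ on the bed. It is therefore positive.
\end{proof}

\subsection{The boundary condition.}
Consider two waves as in one of the theorems, indexed by $j=1,2$, with domains
$\Omega_j$ and surfaces $\Sigma_j$. Set
$$
Y=h+\min(\eta_1,\eta_2),\quad \Sigma=\{y=Y\},\quad \Omega=\{0<y<Y\},\quad \tO=\{|y|<Y\},
$$
$$
f_j=u_j-iv_j,\qquad f=\tfrac12(f_1+f_2),\qquad \varphi=f_1-f_2.
$$
Holomorphic functions which are real on the bed are extended to $\tO$ by reflection.
The two functions $H$ have the same Cauchy data on $\mathcal J\times\{0\}$, so they agree in $\Omega$.
They define a single harmonic function $H$ in $\Omega_1\cup\Omega_2$, and the same is true of
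$H_t$. (In Theorem~\ref{T2} this holds at time $t_0$.) Hence, in $\overline\Omega$,
\begin{equation}\label{transport}
P_1-P_2=v_2^2-v_1^2,\qquad \varphi_t+(f\varphi)'=0.
\end{equation}
Since $P_j>0$ in $\Omega_j$ and $P_j=0$ on $\Sigma_j$, the first identity shows that
\begin{equation}\label{same}
v_1^2\equiv v_2^2\ \text{ in }\Omega\quad\Longrightarrow\quad\eta_1\equiv\eta_2.
\end{equation}
Thus both theorems reduce to proving that $\varphi\equiv0$.

\begin{prop}\label{PBC}
Consider a point of $\Sigma$ and the vertical segment joining it to the higher
surface $\Sigma_j$. Assume that $\partial_yP_j<0$ on this segment. Then at this point
\begin{equation}\label{BC}
\mu\RE\varphi'+\gamma\IM\varphi+H_x\RE\varphi=0,
\end{equation}
where
$$
\mu=2(v_1^2+v_2^2),\qquad
\gamma=g-3H_y+(v_1+v_2)(2\partial_yv_1+2\partial_yv_2-\lambda_0),
$$
and $\lambda_0$ is the value of $\partial_y(D_tP_j)/\partial_yP_j$ at some point of the segment.
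\end{prop}
\begin{proof}
Here $D_tP_j$ is computed with the velocity of the $j$-th wave, so it vanishes on $\Sigma_j$.
Suppose for instance that $j=2$. At the given point $P_1=D_tP_1=0$, while
$D_tP_2=\lambda_0P_2$ by Cauchy's mean value theorem. By \eqref{transport},
$$
D_tP_1-D_tP_2+\lambda_0(v_1^2-v_2^2)=0,
$$
and the same relation is obtained if $j=1$. Insert \eqref{DtP}. The term $H_t$ cancels, and
$$
4(v_1^2\partial_yv_1-v_2^2\partial_yv_2)
=\mu\,\partial_y(v_1-v_2)+2(\partial_yv_1+\partial_yv_2)(v_1^2-v_2^2).
$$
It remains to note that $u_1-u_2=\RE\varphi$, $v_1-v_2=-\IM\varphi$ and
$\partial_y(v_1-v_2)=-\RE\varphi'$.
\end{proof}

\section{Counting the zeros}\label{S3}

In this section the time is fixed and $\varphi\not\equiv0$. We use a variant of the classical
index count for Riemann-Hilbert problems, which allows for corners of $\Sigma$ and for
zeros of $\varphi$ on $\Sigma$.

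\subsection{A monotone index.}
We work on an open interval of values of $x$ on which \eqref{BC} holds and, for some $\kappa\ge0$,
\begin{equation}\label{S}
|\partial_x\eta_j|\le\tfrac12,\qquad \partial_x^2\eta_j\le\kappa,\qquad
\gamma-|H_x|>\kappa\mu\ \text{ on }\Sigma.
\end{equation}
Let $\mathcal C$ be the cone $\{\IM c>|\RE c|\}$. By \eqref{BC} and \eqref{S}, at a point of $\Sigma$,
\begin{equation}\label{sign}
\varphi\in\mathcal C\quad\Longrightarrow\quad \RE\varphi'+\kappa\IM\varphi<0,
\end{equation}
because $\mu(\RE\varphi'+\kappa\IM\varphi)<0$ there. The same holds for $-\varphi$.

Call $x$ \emph{regular} if $Y$ is smooth near $x$, if $\varphi$ has no zero on the
closed segment from $x$ to $x+iY(x)$, and if $\RE((1-iY_x)\varphi)\ne0$ at its upper end.
Regular points are dense. Indeed $Y$ is smooth on a dense open set, and $\varphi$ has countably
many zeros in $\tO$ and cannot vanish on an arc of $\Sigma$. Where the first two conditions hold,
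the points at which the third one fails are isolated, by \eqref{sign} and \eqref{cross} below.

For regular $x$, let $\Theta(x)$ be the increment of $\arg\varphi$ along the above segment and set
$\beta=\arctan Y_x$. We define the integer $k(x)$ by
\begin{equation}\label{defk}
|\Theta(x)-\beta(x)-\pi k(x)|<\pi/2.
\end{equation}

\begin{prop}\label{Pcount}
\begin{itemize}
\item[\rm(i)] Let $x_1<x_2$ be regular. For almost every sufficiently small $c\in\mathcal C$, the number
$N(c)$ of solutions of $\varphi=c$ in $\tO\cap\{x_1<x<x_2\}$ is at most $k(x_2)-k(x_1)$.
In particular $k$ is non-decreasing.
\item[\rm(ii)] If the interval extends to $+\infty$ and $\varphi\to0$ as $x\to+\infty$, then $k\le0$.
\end{itemize}
\end{prop}
\begin{proof}
The image under $\varphi$ of the boundary of the box $\tO\cap\{x_1<x<x_2\}$ has measure zero.
Take $c\in\mathcal C$ outside it.

\textbf{Step 1: smoothing the boundary.}
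We have $|Y_x|\le\frac12$ and $Y_{xx}\le\kappa$ in the sense of distributions. Mollify $Y$ at
scale $\delta$ and subtract $\delta$. The resulting function lies below $Y$, and its slope $s$ satisfies
$|s|\le\frac12$ and $s_x\le\kappa$. For small $\delta$ the number $N(c)$ is unchanged and, by
compactness, the conclusion of \eqref{sign} holds at all points of the new graph where
$\varphi-c\in\mathcal C$. Along this graph,
\begin{equation}\label{cross}
\frac{d}{dx}\RE\big((1-is)(\varphi-c)\big)=(1+s^2)\RE\varphi'+s_x\IM(\varphi-c).
\end{equation}
If $\varphi-c$ is a positive multiple of $i(1+is)$, then $\varphi-c\in\mathcal C$ and the right-hand side is
negative. Therefore a continuous argument of $w^+$, where
$$
w^+=\frac{\varphi-c}{i(1+is)},\qquad w^-=\frac{\bar c-\varphi}{i(1+is)},
$$
crosses $2\pi\xZ$ only upwards. Replacing $(\varphi,c)$ by $(-\varphi,-\bar c)$ gives the same
property for $w^-$.

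\textbf{Step 2: the argument principle.}
Let $\Theta_c(x)$ be the increment of $\arg(\varphi-c)$ along the whole vertical section of the box, and set
$$
2\pi k_c(x)=\Theta_c(x)-\Arg w^+-\Arg w^--2\arctan s+2\pi,\qquad \Arg\in(0,2\pi).
$$
Where it is defined, $k_c(x)$ is an integer, because the values of $\varphi$ at the two ends of the section
are conjugate. By Step 1, the increment of $\arg w^\pm$ from $x_1$ to $x_2$ is at least that
of $\Arg w^\pm$. On the lower side of the box, $\varphi-c$ is the conjugate of the value of $\varphi-\bar c$ on
the upper side. The argument principle thus gives
$$
N(c)\le k_c(x_2)-k_c(x_1).
$$

\textbf{Step 3: conclusion.}
Since $k_c(x)$ is an integer depending continuously on the data, we may let $\delta\to0$. At a regular point put
$\tau=\Theta-\beta-\pi k$. For $c=0$ we have $\Theta_0=2\Theta$ and
$\Arg w^++\Arg w^-=2\tau+2\pi$. Hence $k_c(x)=k(x)$ for small $c$, which proves (i).
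If $\varphi$ is replaced by $0$, then $\Theta_c=0$ and $\Arg w^++\Arg w^-=2\pi-2\beta$, so $k_c=0$.
For (ii), fix a small $c\in\mathcal C\setminus\varphi(\partial\tO)$ and take $x_2$ regular and large. Then $k_c(x_2)=0$,
so $0\le N(c)\le-k(x_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}.}
Choose units in which $g=L_0=1$. By \eqref{steep} and the Euler equations, both waves satisfy
$P_y\le-\frac67$, $|P_x|\le\frac17$ and $|\nabla P|\le\frac87$. Hence $|\eta_x|\le\frac16$. From
$$
\partial_y(D_tP)=-D_t^2v+(u_y,v_y)\cdot\nabla P
$$
we get $|\lambda_0|\le\frac5{14}$, and \eqref{gradH} gives $|\nabla H|\le\frac9{49}$. Consequently
$$
\gamma-|H_x|\ge1-\frac{9\sqrt{10}}{49}-\frac27\Big(\frac47+\frac5{14}\Big)>\frac4{49}\ge\mu,
$$
and \eqref{S} holds on $\xR$ with $\kappa=1$. Suppose that $\varphi\not\equiv0$. Being real with zero mean
on the bed, $\varphi$ vanishes at a point of the bed, and it takes all small values near that point.
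This contradicts Proposition~\ref{Pcount} (i), because $k(x+L)=k(x)$. \qed

\section{Behaviour at infinity}\label{S4}

From now on the two waves are as in Theorem~\ref{T1}, and we assume that they differ. Shrinking
$I$, we may suppose that $\varphi(t,\cdot)\not\equiv0$ for every $t\in I$. We choose units in which
$$
g=1,\qquad h=\pi.
$$
Estimates refer to $x\to+\infty$ and, unless the time is fixed, are uniform in the other variables.
The large number $X$ may be increased at each step, and $\tO_X=\tO\cap\{x>X\}$.

For a bounded non-increasing function $\sigma\ge0$, we write $F\prec\sigma$ if $F=O(\sigma(x)^\vartheta)$ for every
$\vartheta\in(0,1)$. We set
$$
\nu(F)=\sup\{r: F=O(e^{-rx})\}.
$$
We call $F$ \emph{negligible}, and write $F\simeq0$, if $\nu(F)=+\infty$. For $F\in C_b^\infty$, a
bound $F\prec\sigma$ or $\nu(F)\ge r$ is inherited by all the derivatives of $F$
(Lemma~\ref{Ainterp}). This will be used constantly. We also fix a $C_b^\infty$ extension of $f_2$ to
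$\overline{\Omega_1}$, so that $f$ and $\varphi$ are defined there.

By the Sobolev embedding, $\eta_j,u_j,v_j$ and their derivatives tend to $0$. Hence $\nabla H\to0$,
$\partial_yP_j\to-1$, $\gamma\to1$ and $\mu\to0$, and Section~\ref{S3} applies on $(X,+\infty)$.
At a point of $\Sigma$ one pressure vanishes and the other equals $|v_1^2-v_2^2|$. So, for $x\ge X$,
\begin{equation}\label{gap}
|\eta_1-\eta_2|\le2\,|v_1^2-v_2^2|\big|_{\Sigma}.
\end{equation}

Let $q$ be the bounded harmonic function in $\Omega_1$ equal to $0$ on the bed and to $\pi$ on
$\Sigma_1$, and let $\zeta=\xi+iq$ be holomorphic with $\zeta(t,0)=0$. By Schauder estimates $q\in C_b^\infty$,
and by Lemma~\ref{Abar} we have $q-y\to0$. Thus $\zeta'\to1$ and $\xi=x+o(x)$. Finally set
$$
\mathcal V=\sum_j\sup_y\big(|v_j|+|\nabla_{t,x,y}v_j|\big),\qquad
\mathcal E=\mathcal V\,(\mathcal V+|\partial_x\eta_1|),
$$
$$
b(x)=\frac1{\cosh(x/4)}+\sum_{l\ge0}\frac{\sup_{I\times[l,l+1]}\mathcal E}{\cosh((x-l)/4)}.
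$$
Then $\mathcal E\le Cb$ for $x\ge0$. Since the waves are localized, the numerators are summable.
Hence $b$ is integrable and tends to $0$.

\subsection{The difference of the velocities.}

\begin{prop}\label{Pphi}
After shrinking $I$ and possibly exchanging the two waves, there is an integer $n\ge1$ such that,
in the closure of $\tO_X$,
$$
\varphi=\pm\zeta'e^{-n\zeta+\Gamma},\qquad |\IM\Gamma|\le Cb(x),\qquad |\varphi|=e^{-nx+o(x)},
$$
where $\Gamma$ is holomorphic and real on the bed.
\end{prop}
\begin{proof}
\textbf{Step 1: absence of zeros.}
Fix $t$. By Proposition~\ref{Pcount}, $k(x)=-n$ for all large regular $x$, with $n\ge0$. By (i), the open
mapping theorem and reflection, in each box far enough to the right $\varphi$ omits $0$ and all small values $c$ with
$|\IM c|>|\RE c|$. By Lemma~\ref{Ahopf} it has no zero on $\Sigma$ there either. So $\varphi=\pm e^G$ in the closure of
$\tO_X$, with $G$ real on the bed. Set $\theta=\IM G$ and $\tilde\theta=\theta+n\pi$. By \eqref{defk} and the
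density of regular points,
\begin{equation}\label{angle}
|\tilde\theta-\beta(x\pm0)|\le\pi/2\quad\text{on }\Sigma.
\end{equation}
The function $\theta$ is bounded in $\tO_X$. To see this, transfer $G$ conformally to the unit disc.
Its real part is bounded above, so $G$ belongs to the Hardy spaces $H^r$, $r<1$, and $\RE G$ has
integrable boundary values. Those of $\IM G$ are bounded. By Smirnov's theorem $G\in H^1$, so that $G$
is the Poisson integral of its boundary values (see \cite[Chapters 2 and 3]{Du}).

\textbf{Step 2: a maximum principle.}
Set $\Gamma=G-\log\zeta'+n\zeta$ and $a=\IM\Gamma$. This is a bounded harmonic function vanishing on the bed.
With $\mathbf e=(-\sin\tilde\theta,\cos\tilde\theta)$, condition \eqref{BC} reads
$$
\mu\,\mathbf e\cdot\nabla\theta+\gamma\sin\tilde\theta+H_x\cos\tilde\theta=0.
$$
By \eqref{angle}, the last two terms add up to $\tilde\gamma\,(\tilde\theta+\arctan(H_x/\gamma))$ with
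$\frac14\le\tilde\gamma\le2$. Differentiate $H=\eta_1+v_1^2$ along $\Sigma_1$. Since $H_y$ and $\gamma-1$ are
$O(\mathcal V)$, and in view of \eqref{gap}, we find $H_x/\gamma=\partial_x\eta_1+O(\mathcal E)$ on $\Sigma$.
On $\Sigma_1$ we have $q=\pi$ and $\arg\zeta'=-\arctan\partial_x\eta_1$. As $\mu=O(\mathcal E)$, it follows that
\begin{equation}\label{robin}
|\mu\,\mathbf e\cdot\nabla a+\tilde\gamma a|\le C\mathcal E\quad\text{on }\Sigma.
\end{equation}
For $C_1$ large and $0<\eps<1$, consider
$$
\pm a-C_1b(x)\cos(y/4)-\eps(x-X)\quad\text{in }\Omega\cap\{x>X\}.
$$
This function is subharmonic by Lemma~\ref{Abar}. It is negative on the bed, on $x=X$ and for large $x$. If it had a
positive maximum, that would be attained on $\Sigma$. The corners of $\Sigma$ are convex, so by \eqref{angle} the
vector $-\mathbf e$ lies in the tangent cone to $\overline\Omega$. At the maximum we would have
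$$
\pm a\ge C_1b/2,\qquad \pm\mathbf e\cdot\nabla a\ge-C_1b/4-\eps.
$$
Since $\mu\le\frac14$, \eqref{robin} would give $C_1b/16\le C\mathcal E+\mu\le C'b$, which is false for large $C_1$.
Letting $\eps\to0$, we get $|a|\le C_1b$. The constant $C_1$ depends on $t$ only through $n$, $X$ and $\sup|a|$.

\textbf{Step 3: uniformity in time.}
For integers $n,X$ and a choice of sign, consider the set of $t\in I$ such that
$w=e^{n\zeta}\varphi/\zeta'$ satisfies $|\IM w|\le\pm\RE w$ in $\tO_X$. These sets are closed, and they cover $I$ by Step 2.
By Baire's theorem one of them contains an interval, which we take as our new $I$. For $t\in I$ the function
$w$ has no zero in the closure of $\tO_{X+1}$, by the open mapping theorem and Lemma~\ref{Ahopf}, and $|a|\le\pi/4$.
Thus \eqref{angle} holds beyond a fixed abscissa, and Step 2 applies with constants independent of $t$.

\textbf{Step 4: the modulus.}
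Let $d=Y-|y|$. Interior estimates give $|\Gamma'|\le Cb/d$. As $b$ is integrable, $\Gamma$ has a finite limit along the bed.
Since $\varphi\to0$, this forces $n\ge1$. Moreover $|\Gamma|\le C+Cb\,|\log d|$, so
$|\varphi|=e^{-nx+o(x)}$ where $d\ge e^{-2nx}$. The estimate extends to $d\le e^{-2nx}$ because $\varphi$ is Lipschitz.
\end{proof}

\subsection{Exponential decay of the two waves.}
So far the evolution equation for $\varphi$ has played no role. It turns out to be compatible with
Proposition~\ref{Pphi} only if the waves themselves decay fast.

\begin{prop}\label{Pexp}
We have $\nu(\eta_j)>0$ and $\nu(f_j)>0$. There is a real constant $C_0\ne0$ such that
$\nu(\varphi-C_0e^{-nz})>n$ in $\overline{\Omega_1}$.
\end{prop}
\begin{proof}
Define
$$
\omega(x)=e^{-x/10}+\sup\big\{e^{-(x-x')_+/10}\,|v_1(t,x',y)| : t\in I,\ x'\ge0,\ (x',y)\in\Omega_1(t)\big\}.
$$
This function decreases to $0$, and $e^{x/10}\omega$ is non-decreasing.

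\textbf{Step 1: the size of $a=\IM\Gamma$.}
By Proposition~\ref{Pphi} and \eqref{gap}, $v_2=O(\omega)$. So $\mathcal V\prec\omega$, and $H_y\prec\omega$ by
\eqref{gradH}. Hence $H_{xy}\prec\omega$ and $H_{xx}=-H_{yy}\prec\omega$. Since $H$ is bounded, Landau's inequality on half-lines
of the bed gives $H_x\prec\omega^{1/2}$ on the bed, and therefore in $\Omega_1$. From $H=\eta_1+v_1^2$ on $\Sigma_1$ we get
$\partial_x\eta_1\prec\omega^{1/2}$. Thus $\mathcal E\prec\omega^{3/2}$, and then $b\prec\omega^{3/2}$ and $a\prec\omega^{3/2}$.

\textbf{Step 2: the evolution of $a$.}
With $K=\zeta_t+f\zeta'$, the second equation in \eqref{transport} is equivalent to
$$
\Gamma_t+f\Gamma'=nK-K'/\zeta'.
$$
Set $K_1=\zeta_t+f_1\zeta'$ and $J=\IM(nK_1-K_1'/\zeta')$. Along a solution of $\dot z=f(t,z)$ we then have
\begin{equation}\label{adot}
\frac{d}{dt}a(t,z(t))=J+O(|\varphi|+|\varphi'|)=J+O(\omega^2).
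\end{equation}
The function $J$ is harmonic and $C_b^\infty$ in $\Omega_1\cap\{x>X\}$, and it vanishes on the bed. On $\Sigma_1$ the kinematic
condition reads $q_t+u_1q_x+v_1q_y=0$, so $\IM K_1=q_t+u_1q_x-v_1q_y=-2v_1q_y$ there. Parametrizing $\Sigma_1$ by $\xi$, we get
\begin{equation}\label{Jtop}
J=2(\partial_\xi-n)(v_1q_y)\quad\text{on }\Sigma_1.
\end{equation}
By Lemma~\ref{Abar}, $J\prec\omega$, and the same follows for its derivatives.

\textbf{Step 3: a gain on $v_1$.}
Given $t$ and a large $x$, put $\tau=\omega(x)^{1/4}$. Start from $x+i(Y-\tau)$ and follow $\dot z=f$ during a time $\tau$, forwards or backwards within $I$.
Since $f$ and $\nabla_{t,x}Y$ are small, the curve stays in $\Omega$, within distance $O(\tau)$ of the point
$z_1\in\Sigma_1$ above $x$. Integrating \eqref{adot} gives, for every $\vartheta<1$,
$$
\tau|J(t,z_1)|\le C\big(\omega^{3\vartheta/2}+\tau^2\omega^\vartheta+\tau\omega^2\big).
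$$
Hence $J\prec\omega^{5/4}$ on $\Sigma_1$. As $n\ge1$, integrating \eqref{Jtop} from $+\infty$ yields $v_1\prec\omega^{5/4}$ on $\Sigma_1$.
By Lemma~\ref{Abar} this holds in $\Omega_1$. In particular $|v_1|\le\omega/2$ for large $x$, and the
definition of $\omega$ gives $\omega\le Ce^{-x/10}+\omega/2$. Thus $\omega=O(e^{-x/10})$.

\textbf{Step 4: conclusion.}
It follows that $v_j$, $\nabla u_j$, $\partial_x\eta_1$ and $b$ decay exponentially. So do $u_j$ and $\eta_j$, by integration and \eqref{gap}, and
$q-y$, by Lemma~\ref{Abar}. Consequently $\zeta-z$ and, where $d\ge e^{-2nx}$, the function $\Gamma$ converge at an exponential rate to real limits.
As in Step 4 of the previous proof, $\nu(\varphi-C_0(t)e^{-nz})>n$ in $\overline\Omega$, with $C_0(t)\neq0$. This extends to
$\overline{\Omega_1}$ because $\nu(\eta_1-\eta_2)>n$ by \eqref{gap}. Finally $\nu(\varphi_t)>n$ by \eqref{transport}, so $C_0$ is constant.
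\end{proof}

Proposition~\ref{Pexp} is symmetric in the two waves. Exchanging them if necessary and translating $x$, we
assume from now on that $C_0=2n$.

\section{A dichotomy}\label{S5}

\subsection{The gap between the two surfaces.}
Let $(U_j,V_j)$ be the trace of $(u_j,v_j)$ on $\Sigma_j$. For a pair $F_1,F_2$ we write
$[F]=F_1-F_2$ and $\av F=\frac12(F_1+F_2)$. By Proposition~\ref{Pexp},
\begin{equation}\label{UV}
\nu\big([U]-2n(-1)^ne^{-nx}\big)>n,\qquad \nu([V])>n.
\end{equation}
The kinematic conditions give
\begin{equation}\label{kin}
[V]=[\eta]_t+\av{\eta_x}[U]+\av U[\eta]_x,\qquad
\av{\eta_t}=\av V-\av U\av{\eta_x}-\tfrac14[U][\eta]_x.
\end{equation}
Let $1-A$ and $B$ be the averages of $H_y$ and $H_x$ over the vertical segment between the two surfaces.
They belong to $C_b^\infty$ and decay exponentially.

\begin{lemm}\label{LM}
The function $M=\int_x^{+\infty}[\eta]\,dx'$ satisfies
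\begin{equation}\label{M}
AM_x=2\av V[V],\qquad M_{tt}+2\av UM_{xt}+U_1U_2M_{xx}-BM_x=2\av V[U].
\end{equation}
Moreover $M$, $[\eta]$ and $\av V$ are negligible.
\end{lemm}
\begin{proof}
The first equation is the difference of the relations $H=\eta_j+V_j^2$ on $\Sigma_j$. The fluxes
$Q_j=\int_0^{\pi+\eta_j}u_j\,dy$ satisfy $\partial_t\eta_j+\partial_xQ_j=0$, whence $M_t=[Q]$. The real part of
\eqref{burgers} is $\partial_tu_j=-H_x+\partial_y(u_jv_j)$. Integrating it in $y$, we obtain
$$
[Q]_t=[U\eta_t]+[UV]-B[\eta]=2\av V[U]+2\av U[\eta]_t+U_1U_2[\eta]_x-B[\eta],
$$
where \eqref{kin} was used. This is the second equation. By \eqref{UV}, the two equations imply
$$
\nu(\av V)+n\ge\nu(M)\ge\nu(\av V)+\nu([V]).
$$
Since $\nu([V])>n$, this is possible only if $\nu(\av V)=\nu(M)=+\infty$.
\end{proof}

\subsection{Adapted coordinates.}
Since $[\eta]\simeq0$, identities valid in $\Omega$ hold in $\overline{\Omega_1}$ up to negligible terms. Set
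$$
W(z)=\frac12\int_z^{+\infty}\varphi\,dz,\qquad \lambda=-\frac1n\log W,
$$
where the path goes down to the bed and then along it, and $\lambda$ is real on the bed. Then $\nu(\lambda-z)>0$, and
$W_t+fW'=0$ in $\Omega$ by \eqref{transport}. On $\Sigma$ and on $\Sigma_1$,
\begin{equation}\label{ImW}
\IM W=-\tfrac12M_t+O(|[\eta]|),
\end{equation}
so that $\IM\lambda\simeq\pi$ there. Multiply $\IM\lambda$ by the factor $\pi/(\IM\lambda|_{\Sigma_1})\simeq1$ and invert the resulting map.
We obtain a map $Z(t,\cdot)$ from a half-strip $\{\RE\lambda\ge\alpha_0,\ 0\le\IM\lambda\le\pi\}$ into
$\overline{\Omega_1}$, which sends the lower side to the bed and the upper side to $\Sigma_1$, and satisfies
$$
\nu(Z-\lambda)>0,\qquad \bar\partial Z\simeq0,\qquad W(Z)\simeq e^{-n\lambda},\qquad Z_t\simeq f(Z).
$$
Write
$$
Z(t,\alpha+i\pi)=\sx+i\sy,\qquad \rho=e^{-\alpha},\qquad T=\sx_{tt}.
$$
Let $\mathcal R$ be the algebra of $C_b^\infty$ functions $F(t,\alpha)$ having an asymptotic expansion
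$\sum_{l\ge0}\{F\}_l(t)\rho^l$ with smooth coefficients. It is stable under differentiation. We have
$\sy_t\simeq-\av V\simeq0$. By Lemma~\ref{Aexp} applied to $Z_t$, it follows that $\sx_t\in\mathcal R$, and that $f\simeq0$ if $\sx_t\simeq0$.

Averaging \eqref{burgers} over $f_{1,2}=f\mp W'$ gives $-\chi=f_t+ff'+W'W''$. Hence, along $\Sigma_1$,
$$
\partial_\alpha H\simeq-T\sx_\alpha-\tfrac12\partial_\alpha\RE (W')^2.
$$
On the other hand $H=\sy-\pi+V_1^2\simeq\sy-\pi+(\IM W')^2$ there. Since $\RE(W')^2+2(\IM W')^2=|W'|^2$, we arrive at
\begin{equation}\label{E}
T\sx_\alpha+\sy_\alpha+\frac{n^2}2\,\partial_\alpha\Big(\frac{\rho^{2n}}{\sx_\alpha^2+\sy_\alpha^2}\Big)\simeq0.
\end{equation}

\subsection{The two possible regimes.}

\begin{prop}\label{Pdich}
Either $\eta_1\simeq0$, or $f\simeq0$.
\end{prop}
\begin{proof}
Otherwise $m=\nu(\sy_\alpha)>0$ and the integer $k=\nu(\sx_t)\ge1$ are both finite. We shall see that $\sx_\alpha$ then contains
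a term $\alpha\rho^m$, and that \eqref{E} cannot accommodate it. Fix $t_0$ with $\{\sx_t\}_k(t_0)\ne0$. Since $\sy_t\simeq0$, we may
replace $\sy_\alpha$ in \eqref{E} by its value at time $t_0$.

\textbf{Step 1: the term $\alpha\rho^m$.}
Apply Lemma~\ref{Aexp} to $Z_\alpha(t_0,\cdot)-1$, and recall that $\sx_t\in\mathcal R$. We can write
$$
\sx_\alpha=R(t,\alpha)+S(\alpha),\qquad R\in\mathcal R,\quad R=1+O(\rho),\quad \nu(S)\ge m.
$$
By \eqref{E}, $\sy_\alpha$ then differs from an element of $\mathcal R$ by a term with $\nu\ge m+1$. So $m$ is an integer
and $\nu(\sy_\alpha-\pi c\rho^m)\ge m+1$ for some constant $c\ne0$. Now apply Lemma~\ref{Aexp} to
$Z_\alpha(t_0,\cdot)-1-(-1)^mc\lambda e^{-m\lambda}$. Changing $R$ by a multiple of $\rho^m$, we obtain
\begin{equation}\label{Slog}
\nu(S-c\,\alpha\rho^m)\ge m+1.
\end{equation}

\textbf{Step 2: two families of relations.}
Introduce the following elements of $\mathcal R$:
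$$
\mathcal A=TR+\frac{n^2}2\partial_\alpha(\rho^{2n}R^{-2}),\qquad
\mathcal B=T-n^2\rho^{-m}\partial_\alpha(\rho^{2n+m}R^{-3}).
$$
Let $l\ge1$ and $N$ be integers. Suppose that $\nu\ge N$ for all the products
\begin{equation}\label{prod}
\partial_t^{l'}T\,\partial_t^{l-l'}R\quad(0\le l'<l),\qquad
\rho^{2n}\prod_r\partial_t^{l_r}R\quad\Big(l_r\ge1,\ \sum_r l_r=l\Big).
\end{equation}
We claim that
\begin{equation}\label{star}
\nu(\partial_t^lT)\ge N,\qquad \nu(\partial_t^l\mathcal A)>N,\qquad \nu(\partial_t^l\mathcal B)>N.
\end{equation}
Apply $\partial_t^l$ to \eqref{E}. The first inequality follows at once, and it gives $\nu(\partial_t^l\mathcal B)\ge N$. Next expand to first order in $S$.
The terms which are quadratic in $(S,\sy_\alpha)$ have $\nu\ge N+2m$. By \eqref{Slog},
$$
\nu\Big(\partial_t^l\mathcal A-cn^2\rho^{2n+m}\partial_t^lR^{-3}+c\,\alpha\rho^m\partial_t^l\mathcal B\Big)\ge N+m+1.
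$$
This gives the second inequality. The first two terms belong to $\mathcal R$, so the coefficient of
$\alpha\rho^{N+m}$ must vanish. This is the third one.

\textbf{Step 3: the case $l=1$.}
Let $j=\min(\nu(T),2n)$. Since $\nu(R_t)=k$, we may use \eqref{star} with $l=1$ and $N=j+k$. In particular
$\tau=\{T\}_j$ is constant in time. Put $r_1=\{R_t\}_k$, so that $r_1(t_0)\neq0$, and $r_2=\{T_t\}_{j+k}$.

If $j<2n$, then $\tau\ne0$, whereas \eqref{star} says that $r_2+\tau r_1=0$ and $r_2=0$. This is absurd. So $j=2n$, and \eqref{star} reads
$$
r_2+\tau r_1+n^2(2n+k)r_1=0,\qquad r_2-3n^2(2n+m+k)r_1=0.
$$
Therefore $\tau<0$. By \eqref{E} we have $\nu(\sy_\alpha-(n^3-\tau)\rho^{2n})>2n$, and we conclude that $m=2n$.

\textbf{Step 4: all orders.}
Let $\sigma=\min(k,n)$. By induction on $l$, using \eqref{star} and $R_{tt}=T_\alpha$, we get
$$
\nu(\partial_t^lR)\ge\sigma l,\qquad \nu(\partial_t^lT)\ge2n+\sigma l\qquad(l\ge0),
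$$
and the products \eqref{prod} have $\nu\ge2n+\sigma l$. The functions $F\in\mathcal R$ with $\nu(\partial_t^lF)\ge\sigma l$ for all $l$ form an algebra. By Leibniz's rule,
$$
F\longmapsto\sum_{l\ge0}\{\partial_t^lF\}_{\sigma l}(t_0)\,\frac{s^l}{l!}
$$
is a homomorphism from this algebra into the formal power series in $s$. It turns $\partial_\alpha$ into $\mathsf D=-\sigma s\,d/ds$. Let $\sR$ and $\sT$ be the images of
$R$ and $\rho^{-2n}T$. By \eqref{star}, the images of $\rho^{-2n}\mathcal A$ and $\rho^{-2n}\mathcal B$ are constants:
$$
\sT\sR+\frac{n^2}2(\mathsf D-2n)\sR^{-2}=c_1,\qquad \sT-n^2(\mathsf D-4n)\sR^{-3}=c_2.
$$
Eliminating $\sT$, we find
\begin{equation}\label{ode}
\mathsf D\sR=\Pi(\sR),\qquad \Pi(r)=-\frac{5n}4\,r+\frac{c_2r^4-c_1r^3}{4n^2}.
\end{equation}
In particular $\sT$ is a rational function of $\sR$. Recall that a non-constant formal power series is transcendental over $\xR$.

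Suppose that $k<n$. For $l\ge2$ we have $\nu(\partial_t^lR)\ge2n+k(l-2)>kl$, so $\sR=1+r_1(t_0)s$. Then \eqref{ode} gives
$\Pi(r)\equiv-k(r-1)$, which contradicts $\Pi(0)=0$.

Suppose that $k\ge n$. Now $R_{tt}=T_\alpha$ becomes $\sR_{ss}=(\mathsf D-2n)\sT$. This is a rational function of $\sR$, and it is not zero since its
constant term is $-2n\tau$. Also $n^2s^2\sR_{ss}=(\mathsf D^2+n\mathsf D)\sR$ is a polynomial in $\sR$. Hence $s^2=\Phi(\sR)$ for some
rational function $\Phi\ne0$. Applying $\mathsf D$, we obtain $\Phi'/\Phi=-2n/\Pi$. By \eqref{ode} the right-hand side has residue $8/5$ at $0$,
whereas the residues of $\Phi'/\Phi$ are integers. This contradiction completes the proof.
\end{proof}

\section{End of the proof of Theorem~\ref{T1}}\label{S6}

We show that each alternative of Proposition~\ref{Pdich} leads to a contradiction.

\subsection{The case of a negligible elevation.}
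Assume that $\eta_1\simeq0$. Then
$$
N(x)=\sup_{t\in I,\,x'\ge x}(|\eta_1|+|\eta_2|)(t,x')
$$
is negligible. Hence a bound $\prec N^r$, $r>0$, is preserved under multiplication by $e^{Cx}$ and under integration from $x$ to $+\infty$.
We write $\eta=\eta_1$ and $\Lambda=\frac14[U]^2$. By \eqref{UV}, $\Lambda\sim n^2e^{-2nx}$ and $|\Lambda_x|\le C\Lambda$.

\textbf{Step 1: a relation on the surface.}
The kinematic conditions give $V_j\prec N$. From \eqref{M} we deduce successively $[\eta]\prec N^2$, $M\prec N^2$ and $\av V\prec N^2$.
By \eqref{kin}, $[V]-[U]\eta_x\prec N^2$. On $\Sigma_j$ we have
$$
H_y=-(\partial_t+U_j\partial_x)V_j+2V_j\partial_yv_j,\qquad \partial_yv_j=-\partial_xU_j+O(|\partial_x\eta_j|).
$$
Average over $j$. Up to terms $\prec N^2$, we get on $\Sigma_1$
$$
H_y=-\tfrac14[U][V]_x-\tfrac12[V][U]_x=-\Lambda\eta_{xx}-\tfrac32\Lambda_x\eta_x,\qquad H_x=\eta_x.
$$
Thus $\chi\prec N$ on $\Sigma_1$, and there
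\begin{equation}\label{chi2}
\IM\chi^2=\Lambda\,\partial_x(\eta_x^2)+3\Lambda_x\eta_x^2+O(N^{5/2}).
\end{equation}
By Lemma~\ref{Aexp} applied to $\chi\circ Z$, the function $\chi$ is negligible in $\Omega_1$.

\textbf{Step 2: an identity of Rellich type.}
Let $k$ be a positive integer, and apply Cauchy's theorem to $\chi^2e^{k(z-X)}$ in $\Omega_1\cap\{x>X\}$. The integral along the bed is real, and the one
along $x=X$ is bounded uniformly in $k$. On $\Sigma_1$,
$$
e^{k(z-X)}dz=(-1)^ke^{k(x-X)}\big(1+O(k|\eta|+|\eta_x|)\big)dx.
$$
Take imaginary parts, use \eqref{chi2} and integrate by parts:
$$
\int_X^\infty e^{k(x-X)}(k\Lambda-2\Lambda_x)\,\eta_x^2\,dx\le C+Ck\int_X^\infty e^{k(x-X)}N^{5/2}\,dx.
$$
For large $k$, this gives
\begin{equation}\label{Ik}
I_k:=\int_I\int_X^\infty e^{k(x-X)}\Lambda\eta_x^2\,dx\,dt\le C+C\int_X^\infty e^{k(x-X)}N^{5/2}\,dx.
\end{equation}
We claim that
\begin{equation}\label{N52}
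N(x)^{5/2}\le C\int_I\int_x^\infty\Lambda\eta_x^2\,dx'\,dt.
\end{equation}
Let $N_1(x)=\sup_{t,\,x'\ge x}|\eta_x|$. It is negligible, and $N\prec N_1$. Let $(t,x')$ be a point where the supremum is attained, and let $\eps>0$.
Since $\nabla_{t,x}\eta_x\prec N_1$, we have $|\eta_x|\ge N_1(x)/2$ on a square of side $cN_1(x)^\eps$ in $I\times[x',\infty)$ with a corner at that point. On this square
$\Lambda\ge ce^{-2nx'}\ge c'N_1(x')^\eps=c'N_1(x)^\eps$. So the integral in \eqref{N52} is at least $cN_1(x)^{2+3\eps}$, which proves the claim.

By \eqref{Ik}, \eqref{N52} and Fubini's theorem, $I_k\le C+CI_k/k$. As $I_k$ is finite, it is bounded when $k\to\infty$.
Hence $\eta_x=0$ for $x\ge X$, and so $N=0$ there.

\textbf{Step 3: a global argument.}
Now $V_j$, $H$ and $\chi$ vanish on the surface for $x\ge X$. So $\chi\equiv0$ and $H\equiv0$ in $\Omega_1\cup\Omega_2$, for all $t\in I$. By \eqref{DtP},
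$$
v_j\,(1+4v_j\partial_yv_j)=0\quad\text{on the whole of }\Sigma_j.
$$
The set $\{V_j=0\}$ is therefore open, closed and non-empty. Hence $v_j$ vanishes on $\partial\Omega_j$, and so in $\Omega_j$. Thus $f_j$ is constant,
which means $f_j=0$. This contradicts $\varphi\not\equiv0$.

\subsection{The case of a negligible mean velocity.}
Assume that $f\simeq0$. Then $\av U$, $Z_t$, $\partial_t\eta_j$, $\varphi_t$ and $\chi_t$ are negligible. By \eqref{kin} and \eqref{E},
$$
[V]/[U]\simeq\partial_x\eta_1,\qquad \nu(\partial_x\eta_1-n^3e^{-2nx})>2n.
$$
We may thus eliminate $\av V$ from \eqref{M}. With $d_1=(A[U]/[V]+B)^{-1}$, we obtain the exact equation
$$
\mathcal LM:=M_x-d_1M_{tt}+d_2M_{xx}+d_3M_{xt}=0,\qquad d_2=-d_1U_1U_2,\quad d_3=-2d_1\av U.
$$
Here $d_1\sim n^3e^{-2nx}$, $|\partial_xd_1|\le Cd_1$ and $|d_2|+|\partial_xd_2|\le Ce^{-4nx}$, while $d_3$ and $\partial_td_1$ are negligible.

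\begin{lemm}\label{Ldouble}
Let $I'$ be a compact interval in the interior of $I$. There is $c>0$ such that $M=O(\exp(-ce^{x}))$ for $t\in I'$.
\end{lemm}
\begin{proof}
We treat $\mathcal L$ as a perturbation of a heat operator in which $x$ is the time, and we use the Gaussian weight of Poon \cite{Po} and
Escauriaza \cite{Es}. Fix $t_0\in I'$ and a large integer $k$. Constants are independent of both, and $o(1)$ refers to $k\to\infty$. Set
$$
d_0(x)=d_1(t_0,x),\quad K=\Big(2\int_x^\infty d_0\Big)^{-1/2},\quad \ell=(t-t_0)K,\quad w=K^ke^{-\ell^2/4}.
$$
Both $K$ and $K_x$ are comparable to $e^{nx}$, and $d_1$ is comparable to $K^{-2}$. The set $\mathcal U=\{K\ge k,\ \ell^2\le K\}$ lies in
$I\times(X,\infty)$, and on it
\begin{equation}\label{wb}
|\partial_x\log w|\le CK,\qquad d_1|\partial_t\log w|^2\le CK,\qquad K^2d_2=o(1).
\end{equation}
Below, $\|\cdot\|$ is the norm of $L^2(dt\,dx)$, and $G$ is a negligible $C_b^\infty$ function supported in $\mathcal U$.

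\textbf{Step 1: the heat operator.}
In the variables $s=\log K$ and $\ell$,
$$
\partial_x-d_0\partial_t^2=s_x\,(\partial_s+\mathcal N),\qquad \mathcal N=-\partial_\ell^2+\ell\partial_\ell,
$$
and $w^2dt\,dx$ is comparable to $e^{(2k-1)s}e^{-\ell^2/2}d\ell\,ds$. The operator $\mathcal N$ is self-adjoint in $L^2(e^{-\ell^2/2}d\ell)$ and its
spectrum consists of the non-negative integers, which lie at distance at least $\frac12$ from $k-\frac12$. A Fourier transform in $s$ gives
\begin{equation}\label{heat}
\|wG\|\le C\|w(\partial_x-d_0\partial_t^2)G\|.
\end{equation}

\textbf{Step 2: estimates of the derivatives.}
Let $\tilde w$ be $w/K$ or $w/K^2$, and put $E_1=\|\tilde wG_x\|^2$, $E_2=\|\tilde w(Kd_1)^{1/2}G_t\|^2$. Integrating by parts and using \eqref{wb}, we get
$$
\iint\tilde w^2G_x\,\mathcal LG\ge\tfrac12E_1-CE_2,\qquad
\iint\tilde w^2KG\,\mathcal LG\ge\tfrac12E_2-o(1)E_1-C\|\tilde wKG\|^2.
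$$
Adding a large multiple of the second inequality to the first, we obtain
\begin{equation}\label{cacc}
E_1+E_2\le C\|\tilde w\mathcal LG\|^2+C\|\tilde wKG\|^2.
\end{equation}
Let $F=\mathcal LG$. We apply \eqref{cacc} to $G$ with $\tilde w=w/K$, and to $G_x$ with $\tilde w=w/K^2$, noting that
$$
|d_1G_{tt}|+|\mathcal LG_x|\le C\big(|F|+|F_x|+|G_x|+K^{-4}|G_{xx}|+K^{-4}|G_{xt}|\big).
$$
The last two terms are absorbed, and we find
$$
\big\|wK^{-2}\big(|G_{xx}|+(Kd_1)^{1/2}|G_{xt}|+d_1|G_{tt}|\big)\big\|\le C\big(\|wG\|+\|wF\|+\|wF_x\|\big).
$$
Now $(\partial_x-d_0\partial_t^2)G=F+(d_1-d_0)G_{tt}-d_2G_{xx}-d_3G_{xt}$, where $d_1-d_0$ and $d_3$ are negligible and $K^2d_2=o(1)$.
For large $k$, \eqref{heat} therefore yields
\begin{equation}\label{carl}
\|wG\|\le C\big(\|wF\|+\|wF_x\|\big).
\end{equation}

\textbf{Step 3: localization.}
Let $\psi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Take
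$$
G=\big(1-\psi(K/2k)\big)\,\psi(\ell^2/K)\,M.
$$
Since $M\simeq0$, the norms $\|F\|$ and $\|F_x\|$ are bounded uniformly in $k$. On the support of $F$ we have $K\le2k$ or $\ell^2\ge K/2$. Since
$K^ke^{-K/8}\le(8k/e)^k$, in both cases $w\le(3k)^k$. So \eqref{carl} gives $\|wG\|\le C(3k)^k$. Hence the $L^2$ norm of $M$ on
$\{9k\le K\le12k,\ |\ell|\le1\}$ is $O(3^{-k})$. Given a large $x$, choose $k$ with $10k\le K(x)\le11k$. The last set then contains a
square of side $c/k$ centred at $(t_0,x)$. As $M$ is Lipschitz, $|M(t_0,x)|\le Ce^{-ck}$, and $k\ge c'e^{x}$.
\end{proof}

By Lemma~\ref{Ainterp}, the derivatives of $M$ satisfy the same bound with a smaller $c$. Fix $t\in I'$, and recall that
$\lambda=-\frac1n\log W$ is holomorphic in $\tO_X$, with $\lambda-z\to0$. By \eqref{M} and \eqref{ImW},
$$
|\IM f|+|\IM\lambda-\pi|=O(\exp(-ce^x))\quad\text{on }\Sigma.
$$
For an integer $k\ge1$, the holomorphic function $F_k=fe^{k\lambda}$ tends to $0$ at infinity, since $f\simeq0$. On $\Sigma$,
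$$
|\IM F_k|\le Ck\,e^{k(x+1)}\exp(-ce^x)\le(C'k)^k,
$$
and $|F_k|\le C^k$ on $x=X$. By the maximum principle, $|\IM F_k|\le(Ck)^k$ in $\tO_X$. Hence $|F_k'|\le(Ck)^k$ on the bed for $x\ge X+1$, and so
$$
|f(x)|\le x\,(Ck)^ke^{-kx}.
$$
Taking for $k$ the integer part of $e^{x-1}/C$, we get $f(x)=O(\exp(-ce^x))$. The function $f$ is bounded and holomorphic in the half-strip $x>X$, $|y|<3$.
In the variable $e^{\pi z/6}$ it is thus bounded in a half-plane and, since $6/\pi>1$, it decays faster than every exponential
along the real axis. By the Phragm\'en-Lindel\"of principle, $f\equiv0$.

We have shown that $f_2=-f_1$ in $\Omega$ for all $t\in I'$, an interval which we take of positive length. By \eqref{same}, $\eta_1=\eta_2$. Adding the two
kinematic conditions gives $\partial_t\eta_1=0$. So $Q_1$ is independent of $x$, and therefore zero. The stream function $\int_0^yu_1\,dy'$ is then a bounded
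harmonic function vanishing on $\partial\Omega_1$. Hence $f_1=f_2=0$, which contradicts $\varphi\not\equiv0$.
Theorem~\ref{T1} is proved. \qed

\appendix

\section{Some lemmas on half-strips}\label{SA}

\begin{lemm}\label{Ainterp}
Let $F\in C_b^\infty$ be defined for $t\in I$ and $x\ge X$, on a half-line, a half-strip or one of the domains $\overline{\Omega_j}$.
Let $\sigma\ge0$ be bounded and non-increasing. If $F\prec\sigma$, then every derivative of $F$ is $\prec\sigma$. It is enough to assume the bound
for the $L^2$ norm of $F$ on the piece of the domain lying over $I\times[x,x+1]$.
\end{lemm}
\begin{proof}
After flattening the upper boundary, use $\|F\|_{H^l}\le C\|F\|_{L^2}^{1-l/l'}\|F\|_{H^{l'}}^{l/l'}$ on that piece, with $l'$ large, and then the
Sobolev embedding.
\end{proof}

\begin{lemm}\label{Abar}
\begin{itemize}
\item[\rm(i)] Let $b(x)=\sum_l\eps_l/\cosh((x-l)/4)$, where the $\eps_l\ge0$ are bounded. For $0\le y\le4\pi/3$, the function $b(x)\cos(y/4)$ is
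superharmonic, lies between $b/2$ and $b$, and has gradient at most $b/4$.
\item[\rm(ii)] Let $\sigma>0$ be non-increasing, with $e^{x/5}\sigma$ non-decreasing. Consider a bounded harmonic function in $\Omega_1\cap\{x>X\}$, continuous up to the boundary
and vanishing on the bed. If it is $O(\sigma)$ on $\Sigma_1$, then it is $O(\sigma)$ in $\Omega_1$.
\end{itemize}
\end{lemm}
\begin{proof}
Statement (i) follows from $|b'|\le b/4$ and $b''\le b/16$. For (ii) take $\eps_l=\sigma(l)$ for $l\ge X$ and $\eps_l=0$ otherwise, so that $b$ is comparable to $\sigma$.
Compare with $Cb(x)\cos(y/4)+\eps(x-X)$ and let $\eps\to0$.
\end{proof}

\begin{lemm}\label{Ahopf}
Let $z_0\in\Sigma$, with $|Y_x|\le\frac12$ near $z_0$. Let $w\not\equiv0$ be holomorphic and Lipschitz in $\Omega$ near $z_0$, with
$|\IM w|\le|\RE w|$. Then $w(z_0)\ne0$.
\end{lemm}
\begin{proof}
Suppose that $w(z_0)=0$. Then $\RE w^2$ is a positive harmonic function, and it is $O(|z-z_0|^2)$. But near $z_0$ the set $\Omega$ contains a sector with vertex $z_0$
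and opening $\theta_0>\pi/2$. On the axis of this sector, a positive harmonic function is at least $c|z-z_0|^{\pi/\theta_0}$. This is a contradiction.
\end{proof}

The last lemma is an elementary case of the expansions of Agmon and Nirenberg \cite{AN}.

\begin{lemm}\label{Aexp}
Let $F(t,\lambda)$ be $C_b^\infty$ for $t\in I$ and $\lambda=\alpha+i\alpha'$, $\alpha\ge\alpha_0$, $0\le\alpha'\le\pi$. Assume that $F$ is real for $\alpha'=0$, that
$\bar\partial F\simeq0$ and that $\nu(F)>0$. If $\nu(\IM F|_{\alpha'=\pi})\ge r$ with $0<r<\infty$, then there are smooth real functions $c_l(t)$ such that
$$
\nu\Big(F-\sum_{1\le l<r}c_l(t)e^{-l\lambda}\Big)\ge r.
$$
In particular, if $F$ is negligible on $\alpha'=\pi$, then it is negligible.
\end{lemm}
\begin{proof}
The function $\IM F-(\alpha'/\pi)\IM F|_{\alpha'=\pi}$ vanishes on both sides of the half-strip, and its Laplacian has $\nu\ge r$. Expand it as
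$\sum_{l\ge1}G_l(t,\alpha)\sin l\alpha'$, and let $r'<r$ be a non-integer close to $r$. The $G_l$ are bounded, and $(\partial_\alpha^2G_l-l^2G_l)_l$ is $O(e^{-r'\alpha})$ in $\ell^2$.
By variation of constants, $G_l=-c_l(t)e^{-l\alpha}+O(e^{-r'\alpha})$ for $l<r'$, with $c_l$ smooth, while $(G_l)_{l>r'}$ is $O(e^{-r'\alpha})$ in $\ell^2$.
Lemma~\ref{Ainterp} gives the result for the imaginary part. The real part follows by integrating the Cauchy-Riemann equations from $\alpha=+\infty$.
If $F$ is negligible on $\alpha'=\pi$, then $r$ is arbitrary and all the $c_l$ vanish.
\end{proof}

\end{document}
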